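\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsh}{\beta_{\mathrm{sh}}}
\newcommand{\Tsh}{T_{\mathrm{sh}}}
\newcommand{\RLP}{\mathcal R_{\mathrm{LP}}}
\newcommand{\wick}[1]{{:}#1{:}}

\title[Non-shattering by integration by parts]{Non-Shattering in the Spherical Pure \(p\)-Spin Model by Integration by Parts}
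\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60K35, 82B44, 82D30}
\keywords{spherical spin glass, shattering, dynamical transition, Stein identity, Wick ordering}

\begin{document}

\begin{abstract}
We study shattering of the spherical pure \(p\)-spin model into bands of fixed overlap \(q\), as defined by Ben Arous and Jagannath. For \(p\geq3\) and \(\beta\leq\bsh(p)\), Kim excluded shattering when \(q^2\leq1/2\), when \(q^2>(p-2)/(p-1)\), and under a further spherical-code criterion. We give a short proof of this theorem that uses no Kac--Rice formula, random determinant, linear-programming bound, or variational analysis. It consists of a Cauchy--Schwarz bound for disjoint bands and one integration by parts against the Gibbs weight, with a test field built from trees. The same argument excludes every fixed overlap whenever \(\beta<\bsh(p)\), which proves the high-temperature assertion of the conjecture of Ben Arous and Jagannath for all \(p\geq3\).
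\end{abstract}

\maketitle

\section{Introduction}

The spherical pure \(p\)-spin model is a standard testing ground for the idea that glassy behavior comes from the fragmentation of a random landscape. Kirkpatrick and Thirumalai \cite{KT} found that mean-field \(p\)-spin models have a dynamical transition at a temperature \(\Tsh\) above the static one, and the spherical case was worked out in \cite{CHS}. After the rigorous study of critical points \cite{ABC} and of the bands around them \cite{Subag}, Ben Arous and Jagannath \cite{BAJ} called the landscape \emph{shattered} if exponentially many disjoint bands around critical points, each negligible, together account for the free energy. Part of their Conjecture~1 is that this never happens for \(T>\Tsh\).

Kim \cite{Kim} proved this for \(p=3\), including at \(T=\Tsh\), and for part of the parameter range when \(p\geq4\). That proof treats small overlaps geometrically. For large overlaps it uses a marked Kac--Rice formula, the determinant asymptotics of \cite{BBM}, and a sign analysis of the resulting variational problem. For intermediate overlaps it uses the Kabatiansky--Levenshtein bound \cite{KL}. We replace the last two arguments by a single elementary one, which also covers more parameters.

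Let \(p\geq3\), and let \(H_N\) be the centered Gaussian field on \(S^{N-1}(\sqrt N)\) with \(\E H_N(x)H_N(y)=N(x\cdot y/N)^p\). Write \(\beta=1/T\) and
\[
 \bsh^2=\Tsh^{-2}=\frac{(p-1)^{p-1}}{p(p-2)^{p-2}},
 \qquad s_*=\frac{p-2}{p-1}.
\]
Shattering is defined precisely in Definition~\ref{def:shattering}.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(p\geq3\), \(0<\beta\leq\bsh\), \(E\in\R\), \(q\in(0,1)\), and \(r\geq0\). Each of the following conditions implies that the landscape is not \((E,q,r)\)-shattered:
\[
 \textup{(a)}\ \ q^2\leq\tfrac12;\qquad
 \textup{(b)}\ \ q^2>s_*;\qquad
 \textup{(c)}\ \ \beta<\bsh.
\]
\end{theorem}

Cases (a) and (b) are the two overlap ranges of \cite[Theorem~1.1]{Kim}. The next corollary lists the remaining assertions of that theorem. It involves the function
\[
 \RLP(a)=\frac{1+t}{2t}\,\mathsf H\Bigl(\frac{1-t}{1+t}\Bigr),
 \qquad t=\sqrt{1-a^2},
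\]
where \(\mathsf H(y)=-y\log y-(1-y)\log(1-y)\).

\begin{corollary}\label{cor:kim}
For \(p,\beta,E,q,r\) as in Theorem~\ref{thm:main}, each of the following also excludes \((E,q,r)\)-shattering:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item \(p=3\);
\item \(\beta\leq\sqrt{\log2}\), which by itself implies \(\beta<\bsh\);
\item \(q^2>1/2\) and \(\beta^2<-2\RLP(2q^2-1)-\log(1-q^2)\).
\end{enumerate}
\end{corollary}

The maximum of \(p\beta^2s^{p-2}(1-s)\) over \(s\in[0,1]\) equals \(\beta^2/\bsh^2\) and is attained only at \(s_*\). Hence (b) and (c) each imply
\begin{equation}\label{eq:condition}
 p\beta^2s^{p-2}(1-s)<1\qquad\text{for all }s\in[q^2,1).
\end{equation}
We show that under \eqref{eq:condition} \emph{every} family of disjoint thin bands loses free energy, wherever its centers lie. Critical points therefore never have to be counted.

The mechanism is as follows. Rescale to the unit sphere, and write the Gibbs weight as \(e^{N\beta h(\sigma)}\). Integration by parts allows us to replace \(\sigma\) by \(\beta\nabla h(\sigma)\) when we integrate against a slowly varying function. The gradient is itself built from \(p-1\) copies of \(\sigma\), which can be replaced in turn, so we obtain one substitute for \(\sigma\) for each \((p-1)\)-ary tree. After Wick ordering, trees of different shapes give nearly orthogonal vectors. A weighted average of them is thus short, and under \eqref{eq:condition} its length is less than \(q\). Such a vector cannot have overlap \(q\) with a center. This mismatch forces the bands to weigh exponentially less than slightly wider caps. The wider caps cover each point a bounded number of times, so their total weight is at most a constant times the partition function.

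The ingredients have well-known sources. The covering estimate is the argument behind the bounds of Rankin \cite{Rankin} and Johnson \cite{Johnson}; the conversion of disjointness into separation of the centers, and its use in case (a), follow \cite{Kim}. Our test field is an approximate Stein kernel (see \cite{LNP}), and testing a Stein identity against an exponential is a familiar route to concentration \cite{Chatterjee}. The change of measure in Lemma~\ref{lem:concentration} is the planting method \cite{ACO}, applied to this model in \cite{AMS}. Tree polynomials and their near-orthogonality come from the analysis of iterative algorithms \cite{BayatiLM,JP}; see \cite{KMW} for related tensor networks, and \cite{Gurau} for the appearance of tree generating functions in the theory of Gaussian tensors. Apart from textbook Gaussian facts, the only result we quote is the replica-symmetric value of the free energy, which \cite{Kim} also quotes.

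Section~\ref{sec:model} fixes notation, and Section~\ref{sec:geometry} contains the geometry. Sections~\ref{sec:stein} and~\ref{sec:trees} give the integration by parts and the test field. Section~\ref{sec:loss} proves the results above, and Section~\ref{sec:discussion} describes what is left open.

\section{The model, its free energy, and shattering}\label{sec:model}

From now on we work on the unit sphere \(\Sph\subset\R^N\), \(N\geq3\), with uniform probability measure \(\mu\) and spherical gradient \(\nabla\). Let \(J\in(\R^N)^{\otimes p}\) have independent \(\mathcal N(0,1/N)\) entries. We realize the Hamiltonian as
\[
 H_N(\sqrt N\sigma)=-Nh(\sigma),\qquad h(\sigma)=\langle J,\sigma^{\otimes p}\rangle.
\]
The Gibbs weight, the restricted free energy, and the bands are
\begin{gather*}
 Z(U)=\int_Ue^{N\beta h}\dd\mu,\qquad F_N(U)=\frac1N\log Z(U),\\
 B(x,q,\eta)=\{\sigma\in\Sph:|x\cdot\sigma-q|\leq\eta\}.
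\end{gather*}
In this normalization, \cite[Definition~2.3]{BAJ} reads as follows.

\begin{definition}[Shattering]\label{def:shattering}
The landscape is \((E,q,r)\)-shattered if there are \(c,c'>0\), positive sequences \(\eps_N,\eta_N\to0\), and random sets \(A_N\) of critical points \(x\) of \(h\) with \(|h(x)-E|\leq\eps_N\), for which (1)--(3) hold with probability tending to one and (4) holds:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
\item \(|A_N|\geq e^{cN}\);
\item distinct \(x,y\in A_N\) satisfy \(B(x,q,\eta_N)\cap B(y,q,\eta_N)=\varnothing\) and \(x\cdot y<r\);
\item \(F_N(\Sph)-F_N(B(x,q,\eta_N))>c'\) for all \(x\in A_N\);
\item \(F_N(\Sph)-F_N\bigl(\bigcup_{x\in A_N}B(x,q,\eta_N)\bigr)\to0\) in probability.
\end{enumerate}
\end{definition}

The spherical Parisi formula \cite{Talagrand,Chen} has the following standard consequence: if \(\beta^2s^p+\log(1-s)+s\leq0\) on \([0,1)\), then
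\begin{equation}\label{eq:RS}
 F_N(\Sph)\longrightarrow\beta^2/2\quad\text{in probability}.
\end{equation}
The function in this criterion vanishes at \(0\) and has derivative \(\frac s{1-s}\bigl(p\beta^2s^{p-2}(1-s)-1\bigr)\). So \eqref{eq:RS} holds for all \(\beta\leq\bsh\).

Besides Wick's pairing formula, we need three Gaussian facts. The first is the shift formula
\begin{equation}\label{eq:shift}
 \E\bigl[f(J)e^{N\langle J,a\rangle}\bigr]=e^{N\langle a,a\rangle/2}\,\E f(J+a).
\end{equation}
It holds for real tensors \(a\) and measurable \(f\) of polynomial growth. If \(f\) is a polynomial, it extends analytically to complex \(a\), with \(\langle\cdot,\cdot\rangle\) bilinear. The second is concentration \cite[Theorem~5.6]{BLM}: if \(f\) is \(C\)-Lipschitz in the Euclidean norm, then
\begin{equation}\label{eq:conc}
 \Pp\bigl(f(J)>\E f(J)+u\bigr)\leq e^{-Nu^2/(2C^2)},\qquad u>0.
\end{equation}
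The third concerns the norm \(\|J\|=\max_{u_1,\dots,u_p\in\Sph}|\langle J,u_1\otimes\dots\otimes u_p\rangle|\), which is at most the Euclidean norm \(|J|\). Restricting the \(u_i\) to a \(1/(2p)\)-net of size at most \((4p+1)^N\) loses at most a factor \(2\), so \(\Pp(\|J\|>u)\leq2(4p+1)^{pN}e^{-Nu^2/8}\). Thus, for some \(\Lambda=\Lambda(p)\),
\begin{equation}\label{eq:norm}
 \Pp(\|J\|>\Lambda)\leq e^{-N},
 \qquad \sup_N\E\|J\|^k<\infty\quad\text{for every }k\geq1.
\end{equation}

\section{A deterministic bound for disjoint bands}\label{sec:geometry}

For \(q\in(0,1)\), put \(\rho=\max\{2q^2-1,0\}\). Note that \(\sqrt\rho<q\).

\begin{lemma}[Bounded multiplicity]\label{lem:multiplicity}
Suppose that the bands \(B(x,q,\eta)\), \(x\in A\subset\Sph\), are pairwise disjoint, and let \(t>\sqrt\rho\). Then \(A\) is finite, and for every \(\sigma\in\Sph\),
\[
 \#\{x\in A:x\cdot\sigma\geq t\}\leq\frac1{t^2-\rho}.
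\]
\end{lemma}

\begin{proof}
Suppose that distinct \(x,y\in A\) have \(x\cdot y\geq2q^2-1\). Then \(z=q(x+y)/(1+x\cdot y)\) satisfies \(x\cdot z=y\cdot z=q\) and \(|z|^2=2q^2/(1+x\cdot y)\leq1\). Adding to \(z\) a suitable vector orthogonal to \(x\) and \(y\) gives a unit vector in both bands, which is impossible. So distinct centers have \(x\cdot y<\rho<1\), and \(A\) is finite by compactness. If \(k\) distinct centers satisfy \(x_i\cdot\sigma\geq t\), then
\[
 k^2t^2\leq|x_1+\dots+x_k|^2\leq k+k^2\rho.\qedhere
\]
\end{proof}

\section{An integration-by-parts identity}\label{sec:stein}

Let \(Q(\sigma,J)\) be a vector- or matrix-valued polynomial with real coefficients. Let \(J'\) be an independent copy of \(J\), and let \(\E'\) average over \(J'\) alone. Define
\[
 \wick{Q}(\sigma,J)=\E'Q(\sigma,J+iJ'),
 \qquad
 \widehat Q(\sigma)=\wick{Q}(\sigma,J-\beta\sigma^{\otimes p}).
\]
Both are real, since \(J'\) and \(-J'\) have the same law. The first is the usual Wick ordering \cite[Chapter~3]{Janson}.

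At \(\sigma\in\Sph\), let \(P=I-\sigma\sigma^{\mathsf T}\), let \(e_1,\dots,e_{N-1}\) be an orthonormal basis of \(\sigma^\perp\), and let \(\partial_j\) be the derivative in \(\sigma\) along \(e_j\). To a polynomial \(N\times N\) matrix \(M(\sigma,J)\) we attach the polynomial vector
\begin{equation}\label{eq:Y}
 Y=\sigma+M(\beta\nabla h-\sigma)+\frac RN,
 \qquad R=M\sigma+\sum_{j=1}^{N-1}(\partial_jM)e_j,
\end{equation}
which does not depend on the choice of basis.

\begin{lemma}[Stein identity]\label{lem:stein}
For every real tensor \(J\), every \(x\in\Sph\), and every Lipschitz \(f:\Sph\to\R\),
\begin{equation}\label{eq:stein}
 \int f\;x\cdot(\sigma-\widehat Y)\dd Z=\frac1N\int x\cdot\widehat M\,\nabla f\dd Z.
\end{equation}
\end{lemma}

\begin{proof}
The tangent field \(V=PM^{\mathsf T}x=M^{\mathsf T}x-(x\cdot M\sigma)\sigma\) has divergence
\[
 \operatorname{div}V=\sum_je_j\cdot\partial_jV
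 =x\cdot\sum_j(\partial_jM)e_j-(N-1)\,x\cdot M\sigma.
\]
Hence \(\operatorname{div}V+N\beta\nabla h\cdot V=Nx\cdot(Y-\sigma)\), and the divergence theorem for \(fe^{N\beta h}V\) gives
\[
 \int f\;x\cdot(\sigma-Y)\,e^{N\beta h}\dd\mu
 =\frac1N\int x\cdot M\nabla f\,e^{N\beta h}\dd\mu.
\]
This computation is equally valid for complex tensors. Keeping \(x\) and \(f\) fixed, apply it to \(J+iJ'\) and average over \(J'\). By \eqref{eq:shift} for \(J'\), with \(a=i\beta\sigma^{\otimes p}\), every polynomial \(Q\) satisfies
\[
 \E'\bigl[Q(\sigma,J+iJ')\,e^{N\beta\langle J+iJ',\sigma^{\otimes p}\rangle}\bigr]
 =e^{-N\beta^2/2}\,\widehat Q(\sigma)\,e^{N\beta h(\sigma)}.
\]
Canceling the constant \(e^{-N\beta^2/2}\) yields \eqref{eq:stein}.
\end{proof}

The identity holds for each \(J\) separately, so \(x\) and \(f\) may depend on the disorder in any way.

\section{A test field built from trees}\label{sec:trees}

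We now choose \(M\) so that \(\widehat Y\) is short. Let \(\bar J\) be the average of \(J\) over the \(p!\) permutations of its indices, and define the multilinear map
\[
 \Gamma(u_1,\dots,u_{p-1})=p\beta\,P\bar J[\,\cdot\,,u_1,\dots,u_{p-1}]\in\R^N.
\]
Thus \(\Gamma(\sigma,\dots,\sigma)=\beta\nabla h(\sigma)\). A \emph{tree} is either a single leaf \(\circ\), or a root node with an ordered list \((\tau_1,\dots,\tau_{p-1})\) of trees as its children. Let \(|\tau|\) be the number of nodes of \(\tau\); leaves do not count as nodes. The \emph{value} of a tree is defined by
\[
 v_\circ=\sigma,\qquad
 v_{(\tau_1,\dots,\tau_{p-1})}=\Gamma(v_{\tau_1},\dots,v_{\tau_{p-1}}).
\]

For each \(\tau\neq\circ\), fix a node whose children are all leaves, and let \(\tau^-\) be the tree in which this node and its children are replaced by one leaf. Let \(L_\tau u\) be the value of \(\tau^-\) when the new leaf carries \(u\) instead of \(\sigma\). Then \(L_\tau\) is linear, \(L_\tau\sigma=v_{\tau^-}\), and \(L_\tau(\beta\nabla h)=v_\tau\). Setting \(M_\circ=0\) and \(M_\tau=L_\tau+M_{\tau^-}\), we get by telescoping
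\[
 M_\tau(\beta\nabla h-\sigma)=v_\tau-\sigma.
\]
Fix an integer \(D\geq1\), independent of \(N\), and put
\[
 \lambda=\frac1{p\beta^2},\qquad
 w_D=\sum_{|\tau|\leq D}\lambda^{|\tau|},\qquad
 M=\frac1{w_D}\sum_{|\tau|\leq D}\lambda^{|\tau|}M_\tau.
\]
For this choice, \eqref{eq:Y} becomes
\begin{equation}\label{eq:Ytrees}
 Y=\frac1{w_D}\sum_{|\tau|\leq D}\lambda^{|\tau|}v_\tau+\frac RN.
\end{equation}
Constants below may depend on \(p,\beta,D\), but never on \(N\) or \(\sigma\).

\begin{lemma}[Mean-square length]\label{lem:length}
Uniformly in \(\sigma\in\Sph\), we have \(\E|\wick{Y}(\sigma,J)|^2\to1/w_D\) as \(N\to\infty\).
\end{lemma}

\begin{proof}
With a further independent copy \(J''\),
\[
 \E[\wick{Q}\cdot\wick{Q'}]=\E[Q(\sigma,J+iJ')\cdot Q'(\sigma,J+iJ'')].
\]
The product of any two entries of \(J+iJ'\) has mean zero. So Wick's formula keeps only the pairings in which each copy of \(J\) in \(Q\) is paired with one in \(Q'\), and vice versa. In particular, Wick-ordered homogeneous polynomials of different degrees in \(J\) are orthogonal. Moreover, if \(Q\) is the contraction of \(J^{\otimes k}\) with a deterministic tensor \(\Theta\) that has one extra, free index, then Cauchy--Schwarz gives
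\begin{equation}\label{eq:HS}
 \E|\wick{Q}|^2\leq k!\,N^{-k}|\Theta|^2.
\end{equation}

\emph{The remainder.} Let \(k=|\tau^-|\). The vector \(L_\tau u\) is a fixed linear combination of such contractions. In each of them, up to the order of indices, \(\Theta\) is a tensor product of \(u\), of \(k\) copies of \(P\), and of copies of \(\sigma\). We have
\[
 \partial_j\sigma=e_j,\qquad
 \partial_jP=-e_j\otimes\sigma-\sigma\otimes e_j,\qquad
 \sum_je_j\otimes e_j=P.
\]
So in \(L_\tau\sigma+\sum_j(\partial_jL_\tau)e_j\), each \(\Theta\) is a tensor product of at most \(k+1\) copies of \(P\) and of copies of \(\sigma\), and hence \(|\Theta|^2\leq N^{k+1}\). By \eqref{eq:HS}, \(\E|\wick{R}/N|^2=O(1/N)\).

\emph{The main term.} We claim that every tree \(\tau\) with \(d\) nodes satisfies
\begin{equation}\label{eq:rowsum}
 \sum_{|\tau'|=d}\E[\wick{v_\tau}\cdot\wick{v_{\tau'}}]=\lambda^{-d}+O(1/N).
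\end{equation}
Given this, \eqref{eq:Ytrees} yields \(\E|\wick{Y}|^2\to w_D^{-2}\sum_{|\tau|\leq D}\lambda^{2|\tau|}\lambda^{-|\tau|}=1/w_D\).

The claim is trivial for \(d=0\), so let \(d\geq1\). Represent \(v_\tau\cdot v_{\tau'}\) by joining the two roots with an edge. Each node carries \(p\beta\bar J\) and has \(p\) legs, one for each index. Each of the \(2d-1\) edges between nodes carries \(P\), and each leaf carries \(\sigma\). Since
\[
 \E\,\bar J_{a_1\dots a_p}\bar J_{b_1\dots b_p}
 =\frac1{p!\,N}\sum_{\pi\in S_p}\prod_{l=1}^p\1\{a_l=b_{\pi(l)}\},
\]
Wick's formula is a sum over \emph{matchings}. A matching is a bijection between the nodes of \(\tau\) and of \(\tau'\), together with a bijection between the legs of each matched pair. It has weight \(\bigl(p\beta^2/((p-1)!\,N)\bigr)^d\), and it links the edges into closed loops and into paths between leaves. Each loop contributes a factor \(\operatorname{tr}P=N-1\). Each path contributes \(\sigma\cdot\sigma=1\) or \(\sigma\cdot P\sigma=0\).

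Matched legs lie in different trees, so only the edge between the roots can form a loop on its own. There are therefore at most \(d\) loops, and matchings with fewer contribute \(O(1/N)\). There are exactly \(d\) if and only if the root edge is a loop and the other \(2d-2\) edges form loops of length two. This says that the matching is an isomorphism of rooted trees, possibly changing the order of children. In that case leaves are matched with leaves, and every path contributes \(1\). Choosing \(\tau'\) together with such an isomorphism is the same as choosing a permutation of the children at each node of \(\tau\). There are \(((p-1)!)^d\) choices, and their total contribution is \((p\beta^2)^d(1-1/N)^d\). This proves \eqref{eq:rowsum}.
\end{proof}

\begin{lemma}[The exceptional set]\label{lem:concentration}
Fix \(b>w_D^{-1/2}\), and let \(X=\{\sigma\in\Sph:|\widehat Y(\sigma)|>b\}\). There are \(C,c>0\) such that, for large \(N\):
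\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item if \(\|J\|\leq\Lambda\), then \(\|\widehat M\|_{\mathrm{op}}\leq C\) and \(|\widehat Y|\leq C\) on all of \(\Sph\);
\item \(\E Z(X)\leq e^{N(\beta^2/2-c)}\).
\end{enumerate}
\end{lemma}

\begin{proof}
We have \(|\Gamma(u_1,\dots,u_{p-1})|\leq p\beta\|J\|\prod_l|u_l|\), \(|\partial_j\sigma|=1\), and \(\|\partial_jP\|_{\mathrm{op}}\leq2\). The sum over \(j\) in \(Y\) is divided by \(N\). Hence \(M\) and \(Y\) are sums of boundedly many terms \(Q(J,\dots,J)\), where \(Q\) is \(k\)-linear, \(k\leq D\), and \(Q(J_1,\dots,J_k)\) has operator or Euclidean norm at most a constant times \(\prod_l\|J_l\|\). Substitute \(J+iJ'\), expand, and use the moment bound in \eqref{eq:norm}. It follows that on the set \(\{\|J\|\leq\Lambda+\beta\}\), both \(\wick{M}\) and \(\wick{Y}\) are bounded by a constant \(C\) and are \(C\)-Lipschitz in \(J\) for \(\|\cdot\|\), hence also for the Euclidean norm. As \(\|\beta\sigma^{\otimes p}\|=\beta\), this proves (i).

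Fix \(\sigma\), and extend \(|\wick{Y}(\sigma,\cdot)|\) from that set to a \(C\)-Lipschitz function \(g\) on all tensors, with values in \([0,C]\). By Lemma~\ref{lem:length} and \eqref{eq:norm}, \(\E g(J)\leq w_D^{-1/2}+o(1)\). So \eqref{eq:conc} gives, for some \(c>0\) and all large \(N\),
\[
 \Pp\bigl(|\wick{Y}(\sigma,J)|>b\bigr)\leq e^{-N}+\Pp(g(J)>b)\leq e^{-cN}.
\]
Now (ii) follows, because \eqref{eq:shift} with \(a=\beta\sigma^{\otimes p}\) gives
\[
 \E Z(X)=e^{N\beta^2/2}\int\Pp\bigl(|\wick{Y}(\sigma,J)|>b\bigr)\,\mu(\mathrm d\sigma).\qedhere
\]
\end{proof}

\section{A free-energy loss for disjoint bands}\label{sec:loss}

\begin{proposition}[Uniform free-energy loss]\label{prop:loss}
Let \(\beta>0\) and \(q\in(0,1)\) satisfy \eqref{eq:condition}. There are \(\eta_0,\gamma>0\) such that, with probability tending to one,
\[
 F_N\Bigl(\bigcup_{x\in A}B(x,q,\eta)\Bigr)\leq\frac{\beta^2}2-\gamma
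\]
simultaneously for all \(\eta\in(0,\eta_0]\) and all \(A\subset\Sph\) whose bands \(B(x,q,\eta)\) are pairwise disjoint.
\end{proposition}

\begin{proof}
Let \(w=\lim_{D\to\infty}w_D\in(1,\infty]\). Splitting a tree at its root gives \(w=1+\lambda w^{p-1}\). If \(w\leq q^{-2}\), then \(s=1/w\) lies in \([q^2,1)\) and satisfies \(p\beta^2s^{p-2}(1-s)=1\), contrary to \eqref{eq:condition}. We can therefore fix \(D\) with \(w_D^{-1/2}<q\), and then \(\delta>0\) with
\[
 b:=q-2\delta>w_D^{-1/2},\qquad t:=q-\delta>\sqrt\rho.
\]
Take \(X,C,c\) from Lemma~\ref{lem:concentration}, put \(\eps=\min\{c,\delta/(2C)\}\), and work on the event \(\|J\|\leq\Lambda\).

For \(x\in A\), consider the cap \(K_x=\{\sigma\in\Sph:x\cdot\sigma\geq t\}\) and the Lipschitz function
\[
 f_x(\sigma)=\bigl(e^{\eps N(x\cdot\sigma-t)}-1\bigr)\1_{K_x}(\sigma).
\]
Almost everywhere, \(|\nabla f_x|\leq\eps N(f_x+\1_{K_x})\). On \(K_x\) we have \(x\cdot(\sigma-\widehat Y)\geq t-|\widehat Y|\geq\delta-C\1_X\). Since \(C\eps\leq\delta/2\), Lemma~\ref{lem:stein} gives
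\[
 \delta\int f_x\dd Z-C\int_Xf_x\dd Z
 \leq\frac\delta2\Bigl(\int f_x\dd Z+Z(K_x)\Bigr).
\]
Rearranging, and using \(f_x\leq e^{\eps N}\1_{K_x}\), we obtain
\[
 \int f_x\dd Z\leq Z(K_x)+\frac{2C}\delta e^{\eps N}Z(K_x\cap X).
\]
If \(\eta\leq\eta_0:=\delta/2\), then \(f_x\geq e^{\eps\delta N/2}-1\) on \(B(x,q,\eta)\). Sum over \(x\in A\) and apply Lemma~\ref{lem:multiplicity}:
\[
 \bigl(e^{\eps\delta N/2}-1\bigr)\,Z\Bigl(\bigcup_{x\in A}B(x,q,\eta)\Bigr)
 \leq\frac1{t^2-\rho}\Bigl(Z(\Sph)+\frac{2C}\delta e^{\eps N}Z(X)\Bigr).
\]
The right-hand side does not depend on \(A\) or \(\eta\). Its mean is \(O(e^{N\beta^2/2})\), because \(\E Z(\Sph)=e^{N\beta^2/2}\) and \(\eps\leq c\). By Markov's inequality it is at most \(Ne^{N\beta^2/2}\) with probability tending to one. The proposition follows with \(\gamma=\eps\delta/4\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a) we have \(\rho=0\). Every unit vector has inner product at least \(N^{-1/2}\) with one of the \(2N\) signed coordinate vectors. By Lemma~\ref{lem:multiplicity} with \(t=N^{-1/2}\), a family of disjoint bands has at most \(2N^2\) members. So conditions (1) and (2) of Definition~\ref{def:shattering} are incompatible for large \(N\).

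In cases (b) and (c), condition \eqref{eq:condition} holds. Proposition~\ref{prop:loss} and \eqref{eq:RS} then show that conditions (2) and (4) are incompatible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kim}]
If \(p=3\), then \(s_*=1/2\), so (a) or (b) holds. For every \(p\geq3\), Bernoulli's inequality gives
\[
 \bsh^2=\frac{p-1}p\Bigl(1+\frac1{p-2}\Bigr)^{p-2}
 \geq\frac{2(p-1)}p>\max\{\log2,\,2s_*\},
\]
so (ii) implies (c). For (iii), put \(a=2q^2-1\), \(t=\sqrt{1-a^2}\), and \(y=(1-t)/(1+t)\). From \(-\log y\geq1-y\) and \(y\geq\log(1+y)\),
\[
 \RLP(a)=-\log(1-y)-\frac{y\log y}{1-y}\geq\log\frac{1+y}{1-y}=-\log t.
\]
Since \(t^2=4q^2(1-q^2)\), condition (iii) gives \(\beta^2<\log(4q^2)<2q^2\). Thus either (b) holds, or \(\beta^2<2s_*<\bsh^2\) and (c) holds.
\end{proof}

\section{Discussion and scope}\label{sec:discussion}

For \(p\geq4\), the criteria of \cite{Kim} leave open a part of the region \(1/2<q^2\leq s_*\), \(\sqrt{\log2}<\beta\leq\bsh\). Theorem~\ref{thm:main} settles all of it except the edge \(\beta=\bsh\). On that edge the tree series converges to \(w=1/s_*\), so our vector is not shorter than \(q\), and we make no claim.

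Proposition~\ref{prop:loss} is not restricted to \(\beta\leq\bsh\). If \(\beta>\bsh\) and \eqref{eq:RS} still holds, it shows that \((E,q,r)\)-shattering requires \(q^2\) to be at most the largest root in \((0,1)\) of \(p\beta^2s^{p-2}(1-s)=1\). This is the equation behind the physical prediction for \(\Tsh\) \cite{CHS}; see also \cite[Section~5]{AES}. Here it arises as the recursion that counts \((p-1)\)-ary trees.

Finally, the overlap \(q\) is fixed throughout, and the proof uses the shape of the bands through Lemma~\ref{lem:multiplicity}. We do not address decompositions into clusters of arbitrary shape, such as those of \cite{AMS}, or the lower-temperature assertions of Conjecture~1 in \cite{BAJ}.

\end{document}
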